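# Convergence of the Generalized Spectral Decomposition of the Frobenius–Perron Operator for All Markov Tent Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized spectral decomposition of the Frobenius–Perron operator is constructed for every expanding tent map with a finite critical orbit, with arbitrary slopes and height. A Newton polygon attached to the critical orbit divides these maps into three types. For the first, the decomposition holds for every analytic density after finitely many iterations. For the second, it holds up to an exponential type which is calculated exactly. For the third, it fails at all times even for some entire functions of order zero, and holds when the Taylor coefficients have sufficiently fast Gaussian decay. For the full skew tent map with the longer branch on the left, the exact width of analyticity needed at each time is found.

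## 1. Introduction

A chaotic system is best described by ensembles. Their densities evolve linearly, under the Frobenius–Perron operator $U$. The spectrum of $U$ in $L_2$ does not show the rates of approach to equilibrium. These rates, the Ruelle–Pollicott resonances, appear as eigenvalues in a rigged Hilbert space $\Phi\subset L_2\subset\Phi^\times$. The resulting decomposition is an infinite series, and the test space $\Phi$ must be small enough for it to converge.

For the Rényi map a suitable space consists of entire functions of bounded exponential type [2, 3]. For the full symmetric tent map, Dmitrieva, Guschin and Kuperin [1] (see also [4]) obtained
$$
U\rho=\int_0^1\rho\,dx+\sum_{l\ge1}B_{2l}\Big(\frac x2\Big)\frac{\rho^{(2l-1)}(1)-\rho^{(2l-1)}(0)}{(2l)!}\tag{1}
$$
on entire functions of exponential type less than $2\pi$. Here $B_{2l}$ are the Bernoulli polynomials. Subbiah and Driebe [5] calculated the eigenstates of the symmetric tent map at the band-splitting slopes $2^{2^{-n}}$.

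For general piecewise linear Markov maps, the resonances are eigenvalues of finite matrices and the root vectors are piecewise polynomials [6, 7, 8]. The expansion proved in [8] is asymptotic: finitely many resonances are kept while time tends to infinity. The same is true of the recent results for $\beta$-transformations [9]. To our knowledge it has not been determined for which tent maps, and on which densities, the whole series converges at a fixed time.

In this paper we study this question for the maps
$$
Sx=\begin{cases}x/a,&0\le x\le c,\\ (1-x)/b,&c\le x\le1,\end{cases}
\qquad c=\frac a{a+b},\qquad h=Sc=\frac1{a+b},\tag{2}
$$
where $0<a,b<1$ and $a+b\ge1$. We assume only that the orbit of $c$ is finite. Otherwise $U^t\mathbf 1$ acquires a new jump at every step; see [10] for the essential spectrum of non-Markov maps. Three types of maps arise.

| Type | Maps | Densities for which $U^t$ is decomposed |
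|---|---|---|
| I | includes all maps with periodic $c$ and all asymmetric full maps | holomorphic in a fixed disc; any analytic density if $t$ is large |
| II | $a=b=1/s$, with $c$ not periodic | exponential type $<\pi s^t/\ell$, and this is sharp |
| III | certain asymmetric maps | Taylor coefficients $O(e^{-\kappa n^2})$ with large $\kappa$; small $\kappa$ does not suffice |

Here $\ell$ is the distance between the two points of the critical orbit which have the same image. Formula (1) is the case $s=2$, $\ell=t=1$. The precise statements are Theorem 1 in Section 5 and Theorem 2 in Section 6.

The method rests on an operator-valued version of the kneading polynomial. Its diagonal entries are weighted kneading polynomials of the kind introduced in [11, 12]. For type II we also use the classical normal form of a regular singular $q$-difference system [13].

## 2. Test spaces and the generalized spectral decomposition

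The Frobenius–Perron operator of (2) is
$$
U\rho=\mathbf 1_{[0,h]}M\rho,\qquad (Mg)(x)=a\,g(ax)+b\,g(1-bx).
$$
In the supremum norm on $[0,1]$ we have $\|U\|_\infty\le2$.

Put $c_j=S^jc$. Let $m\ge0$ and $p\ge1$ be minimal with $c_{m+1}=c_{m+p+1}$, and let $N=m+p$. The points $c_1,\dots,c_N$ are distinct, and $m=0$ exactly when $c$ is periodic. If $m\ge1$, then $c_m$ and $c_N$ have the same image, so they lie on opposite sides of $c$.

Let $e_0=\mathbf 1$ and $e_j=\mathbf 1_{[0,c_j]}$. We consider functions
$$
\rho=\sum_{j=0}^Ne_jg_j,\qquad g_j(x)=\sum_ng_{jn}x^n .
$$
If $h<1$, then $0<c_j<1$ and $g_j$ is the jump at $c_j$, so this representation is unique. For the full maps, $h=1$, we have $m=p=1$, $e_1=e_0$, $e_2=0$, and we write $\rho=e_1g_1$.

The test spaces $\Phi_R$, $R>1/(1-b)$, and $\Psi_\kappa$, $\kappa>0$, are the Banach spaces with norms
$$
\sum_{j,n}|g_{jn}|R^n\qquad\text{and}\qquad\sum_{j,n}|g_{jn}|e^{\kappa n^2}.
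$$
Both are continuously and densely embedded in $L_2(0,1)$. The pieces of a function in $\Psi_\kappa$ are entire of order zero.

Formula (5) below and the inequalities $aR<R$, $1+bR<R$ show that $U$ is compact on $\Phi_R$. Hence
$$
\mathcal G(w)=(1-wU)^{-1}
$$
is meromorphic in $\mathbf C$, and $-z^{-1}\mathcal G(1/z)$ is the extended resolvent. The *resonances* are the nonzero eigenvalues $z$, and $\Pi_z$ denotes the Riesz projections. Piecewise polynomials are dense, and $U$ does not raise their degree. Therefore each $\Pi_z$ is a finite sum $\sum|\varphi\rangle\langle\tilde\varphi|$ with piecewise polynomial $\varphi$ and with $\tilde\varphi\in\Phi_R^\times$. These objects do not depend on $R$.

The generalized spectral decomposition at time $t$ is
$$
U^t\rho=\sum_zU^t\Pi_z\rho .\tag{3}
$$
Jordan blocks are included in this notation. Different resonances may be very close to each other, so we allow grouping. We say that (3) holds *with brackets* if the resonances can be divided into groups of bounded size so that the series of group sums converges uniformly to $U^t\rho$.

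The terms of (3) make sense for every $\rho$ holomorphic in the complex $\delta$-neighbourhood of $[0,1]$. On each interval cut out by the $c_j$, the function $U^t\rho$ is a sum of terms $|\psi'|\,\rho\circ\psi$. Here $\psi$ is affine, maps the interval into $[0,1]$, and has $|\psi'|\le\max(a,b)^t$. So
$$
U^t\rho\in\Phi_R\quad\text{if}\quad(R+2)\max(a,b)^t<\delta.\tag{4}
$$
Since $U$ is invertible on the range of $\Pi_z$, we put $\Pi_z\rho=U^{-t}\Pi_zU^t\rho$.

We proceed in three steps.

1. Reduce the resolvent to one operator polynomial $P(w)$.
2. Estimate $P(w)^{-1}$ on polynomials for large $w$.
3. Deduce the convergence or the failure of (3).

Below, $\mathcal P_n$ is the space of polynomials of degree at most $n$, and $|g|$ is the sum of the moduli of the coefficients of $g$. The positive constants $C,\gamma$ may change from line to line, but do not depend on $n$ or $w$. A fixed invertible affine substitution and its inverse have norm at most $C^{n+1}$ on $\mathcal P_n$.

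## 3. The resolvent of the Frobenius–Perron operator in the kneading representation

Let $(Ag)(x)=a\,g(ax)$. Put $Q_j=A$ if $c_j\le c$, and $(Q_jg)(x)=-b\,g(1-bx)$ if $c_j>c$. The image of $[0,c_j]$ under the two branches gives
$$
U(e_0g)=e_1Mg,\qquad U(e_jg)=(e_{j+1}-e_1)Q_jg+e_1Ag\quad(j\ge1).\tag{5}
$$

Let $\sigma_j$ be the product over $1\le i\le j$ of the factors $a$ (if $c_i\le c$) and $-b$ (if $c_i>c$). Put $\sigma=\sigma_N/\sigma_m$ and $W_j=Q_j\cdots Q_1$, with $\sigma_0=1$, $W_0=1$. Then
$$
(W_jg)(x)=\sigma_j\,g\big(h+\sigma_j(x-c_{j+1})\big).
$$
Moreover $W_N=W_mV$, where $(Vg)(x)=\sigma g(h+\sigma(x-h))$. Define
$$
X_j=\begin{cases}w^jW_j(1-w^pV),&0\le j<m,\\ w^jW_j,&m\le j<N,\end{cases}
\qquad X(w)=\sum_{j=0}^{N-1}e_{j+1}X_j,\qquad P(w)=\sum_{j=0}^{N-1}X_j .
$$

We have $wQ_{j+1}X_j=X_{j+1}$, with two exceptions. For $j=m-1$ the result is $X_m-w^NW_N$, and for $j=N-1$ it is $w^NW_N$. When (5) is applied to $X(w)$, the two extra terms cancel, because $e_{N+1}=e_{m+1}$. If $m=0$, the single extra term is multiplied by $e_{N+1}-e_1=0$. Thus
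$$
(1-wU)X(w)=e_1(1-wA)P(w),\tag{6}
$$
and for polynomials $g$
$$
\mathcal G(w)(e_1g)=X(w)P(w)^{-1}(1-wA)^{-1}g .\tag{7}
$$

For $j<N$, the function $U^j(e_1g)$ equals $e_{j+1}W_jg$ plus terms containing $e_1,\dots,e_j$. By induction,
$$
e_jg=\sum_{i=0}^{j-1}U^i(e_1T_{ij}g),\qquad1\le j\le N,\tag{8}
$$
where the $T_{ij}$ are fixed finite linear combinations of affine substitutions. So (7) determines the whole resolvent.

The matrix of $P(w)$ in the basis $x^k$ is upper triangular, with diagonal entries
$$
P_k(w)=\sum_{j=0}^{N-1}\sigma_j^{k+1}w^j-\sum_{j=0}^{m-1}(\sigma\sigma_j)^{k+1}w^{j+p}.
$$
Let $U_k$ be the $N\times N$ matrix by which (5) acts on the coefficients of $x^k$ in $g_1,\dots,g_N\in\mathcal P_k$. By (8), the first basis vector is cyclic for $U_k$. Put $d_k(w)=(1-a^{k+1}w)P_k(w)$. Comparing powers of $w$ in (6) shows that the monic polynomial $z^Nd_k(1/z)$, evaluated at $U_k$, annihilates that vector. Hence
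$$
\det(1-wU_k)=(1-a^{k+1}w)P_k(w).\tag{9}
$$

Let $Z$ be the list of the reciprocals of the zeros of (9), over all $k\ge0$ and with multiplicities. For $h<1$ it is the list of resonances. For $h=1$ the first factor belongs to $e_2=0$, and the resonances are $a^{k+1}+b(-b)^k$. We keep the superfluous numbers in $Z$.

If $m=0$ or $a\ne b$, then **every $U_k$ is invertible**, because (9) has degree $N$. This is clear for $m=0$. For $m\ge1$, the numbers $\sigma_{N-1}$ and $\sigma\sigma_{m-1}$ are $\sigma_N/a$ and $-\sigma_N/b$ in some order, so their moduli differ.

We next locate $Z$. Every nonzero coefficient of $P_k$ is comparable in modulus with $\lambda^k$, for some $\lambda$ in a fixed finite set. At a zero of $P_k$ two of its terms are comparable. So each $z\in Z$ coming from degree $k$ has $|z|\asymp\lambda^k$, with $\lambda$ in another finite set. Also $|z|\le C\max(a,b)^k$, since the coefficient of $w^j$ is at most $2\max(a,b)^{jk}$. Consequently:

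- elements of $Z$ coming from degrees $k\le n$ satisfy $|z|\ge C^{-n-1}$;
- each annulus $2^{-\nu-1}\le|z|\le2^{-\nu}$ contains a bounded number of elements of $Z$, and in particular $\sum_Z|z|<\infty$.

Fix a small $\varepsilon>0$. We call $w$ *admissible* if $|w|\ge2$ and $|1-wz|\ge\varepsilon$ for all $z\in Z$. For such $w$,
$$
|P_k(w)|\ge\varepsilon^N,\qquad\|(1-wA)^{-1}\|_{\mathcal P_n}\le1/\varepsilon .
$$
By the second property of $Z$, we can choose $r_\nu\in[2^\nu,2^{\nu+1}]$, $\nu\ge1$, such that the whole circle $|w|=r_\nu$ is admissible.

## 4. The solution of the equation for the resolvent by the Newton polygon method

The operator $P(w)$ is a sum of $N+m$ terms of the form
$$
g\mapsto\pm w^{j_\alpha}\lambda_\alpha\,g(\lambda_\alpha x+\beta_\alpha).
$$
The pairs $(j_\alpha,\lambda_\alpha)$ run through the two lists
$$
(j,\sigma_j),\quad0\le j<N;\qquad\qquad(j+p,\sigma\sigma_j),\quad0\le j<m,\tag{10}
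$$
with the sign $+$ for the first list and $-$ for the second. The matrix entries are
$$
P_{kl}=\sum_\alpha\pm w^{j_\alpha}\lambda_\alpha^{k+1}\binom lk\beta_\alpha^{l-k},\qquad k\le l.\tag{11}
$$

The *Newton polygon* is the upper boundary of the convex hull of the points $(j_\alpha,\log|\lambda_\alpha|)$. Its two ends count as vertices. It starts at $(0,0)$ and is strictly decreasing. A vertex is *double* if it comes from both lists. We say that the map is of

- **type I** if there is no double vertex;
- **type II** if $a=b$ and $m\ge1$, in which case the right end is double;
- **type III** if $a\ne b$ and there is a double vertex.

These cases are exhaustive. Throughout this section $w$ is admissible, $r=|w|$ and $L=\log r$.

For any type, the off-diagonal part of $P(w)$ is nilpotent on $\mathcal P_n$ and has norm at most $C^{n+1}r^N$. The finite Neumann series gives
$$
\|P(w)^{-1}\|_{\mathcal P_n}\le(C^{n+1}r^N)^{n+1}.\tag{12}
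$$
We show that this can be greatly improved for type I, but not for type III.

**An upper bound for type I.** Consider the linear forms $f_\alpha=j_\alpha L+k\log|\lambda_\alpha|$ for real $k\ge0$. Their maximum has break points at $k=\theta_iL$, for finitely many fixed $\theta_i>0$. Let $\mathcal K$ consist of these points and $0$, and let $d(k)=\operatorname{dist}(k,\mathcal K)$.

On each component of $[0,\infty)\setminus\mathcal K$ the maximum is attained at one vertex, and hence by a single term $\alpha=*$. We claim that
$$
f_*-f_\alpha\ge\gamma\,d(k)\qquad(\alpha\ne*).\tag{13}
$$
On a bounded component $(\theta L,\theta'L)$, the left side is a nonzero combination of $k-\theta L$ and $\theta'L-k$ with fixed nonnegative coefficients. On the unbounded component $f_*=0$, and the left side is nonnegative with slope $-\log|\lambda_\alpha|>0$ in $k$. This proves (13).

Choose $K$ so that, when $d(k)>K$, the term $*$ in $P_{kk}$ is at least twice the sum of the moduli of the others. Cut $\{0,\dots,n\}$ into blocks of two kinds: single points with $d(k)\le K$, and intervals on which $d>K$ and $d$ has constant slope $\pm1$. The number of blocks is bounded independently of $n$ and $w$.

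Consider the diagonal block of $P$ on one of the intervals. Multiply it on the right by the corresponding block of the translation $g\mapsto g(\cdot-\beta_*)$. This changes the norm of the inverse by a factor at most $C^{n+1}$. It leaves the diagonal unchanged and replaces each $\beta_\alpha$ by $\beta_\alpha-\beta_*$. The dominant term is now diagonal. By (11) and (13), the new entries satisfy
$$
\left|\frac{P_{kl}}{P_{kk}}\right|\le C\vartheta^{d(k)}\binom lk\beta^{l-k},\qquad k<l,
$$
with fixed $\beta>0$ and $0<\vartheta<1$. The inverse of a triangular matrix is a sum over chains:
$$
(P^{-1})_{kl}=\frac1{P_{ll}}\sum_{k=i_0<\dots<i_q=l}(-1)^q\prod_{u=1}^q\frac{P_{i_{u-1}i_u}}{P_{i_{u-1}i_{u-1}}}.\tag{14}
$$

Put $\Delta_u=i_u-i_{u-1}$. Then
$$
\prod_u\binom{i_u}{i_{u-1}}=\binom lk\frac{(l-k)!}{\Delta_1!\cdots\Delta_q!}.
$$
The sum $\sum_ud(i_{u-1})$ is at least $\sum_u(q-u)\Delta_u$ if $d$ increases, and at least $\sum_uu\Delta_u$ if $d$ decreases. In both cases the multinomial theorem, applied for each $q$, gives
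$$
\sum_{\rm chains}\prod_{u=1}^qC\vartheta^{d(i_{u-1})}\binom{i_u}{i_{u-1}}\beta^{\Delta_u}
\le\binom lk\Big(\frac\beta{1-\vartheta}\Big)^{l-k}\sum_{q=1}^{l-k}C^q
\le\binom lkC_1^{\,l-k}.\tag{15}
$$

So the inverse of each diagonal block, including the single points, has norm at most $C^{n+1}$. The off-diagonal blocks have norm at most $C^{n+1}r^N$. Since the number of blocks is bounded, the block form of (14) yields
$$
\|P(w)^{-1}\|_{\mathcal P_n}\le C^{n+1}r^C\qquad\text{(type I)}.\tag{16}
$$

**A lower bound for type III.** A double vertex comes from an expression $w^{j+p}(W_{j+p}-W_jV)$ with $j<m$ and $|\sigma_{j+p}|=|\sigma\sigma_j|$. Both numbers are products of $j+p$ factors $a$ or $-b$. Since $a\ne b$, they have a common value $\lambda$. The two shifts
$$
\beta_1=h-\lambda c_{j+p+1},\qquad\beta_2=h-\lambda c_{j+1}
$$
are different. Thus the two terms cancel on the diagonal, but not immediately above it.

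Put $\mu_i=w^{j+p}\lambda^{i+1}$. Since the point is a vertex, there are $0<\theta'<\theta''$ with the following property. For large $r$ and $\theta'L\le i\le\theta''L$, each of the remaining quantities $|w^{j_\alpha}\lambda_\alpha^{i+1}|$ is at most $r^{-\gamma}|\mu_i|$. Let $k$ and $n$ be the least and greatest integers in this range.

Let $\tilde P$ be the matrix of $P$ in the basis $(\omega x)^l/l!$, where $\omega\in(0,1)$ is small and fixed. For $k\le i\le l\le n$,
$$
\frac{\tilde P_{il}}{\mu_i}=\frac{\omega^{l-i}(\beta_1^{l-i}-\beta_2^{l-i})+O(r^{-\gamma})}{(l-i)!}.
$$
In particular $|\tilde P_{ii}|\le Cr^{-\gamma}|\mu_i|$. Let $H$ be the square matrix $(\tilde P_{il}/\mu_i)$ with $k\le i<n$ and $k<l\le n$. Summing over its diagonals, we find
$$
H=\omega(\beta_1-\beta_2)I+O(\omega^2)+O(r^{-\gamma})
$$
in the Euclidean operator norm, uniformly in the size of $H$. For small $\omega$ and large $r$, all singular values of $H$ therefore exceed a fixed $\gamma_1>0$. Cramer's rule on the block $[k,n]$ gives
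$$
|(\tilde P^{-1})_{kn}|=\frac{|\det H|\prod_{i=k}^{n-1}|\mu_i|}{\prod_{i=k}^n|\tilde P_{ii}|}\ge\frac{(\gamma_1r^\gamma/C)^{n-k}}{Cr^N}.
$$
Returning to the monomial basis multiplies this entry by $\omega^{k-n}n!/k!\ge1$. Since $n-k\asymp n\asymp L$, we get $|P(w)^{-1}x^n|\ge e^{\gamma n^2}$.

To transfer this bound to the resolvent, take $f=M^{-1}(1-wA)x^n$. In the basis $x^l/l!$, the $i$-th diagonal entry of $M$ has modulus at least $|a-b|\max(a,b)^i$. The other entries in that row have modulus at most $b^{i+1}$. So (14) gives $|f|\le C^{n+1}n!\,r$.

By (7), $U\mathcal G(w)f=X(w)P(w)^{-1}x^n$. A map of type III has $h<1$, because for a full map the only pair in (10) with equal powers is $(1,-b)$, $(1,a)$. Hence $U\mathcal G(w)f$ has the jump $w^{N-1}W_{N-1}P(w)^{-1}x^n$ at $c_N$. On $\mathcal P_n$, the supremum over a fixed interval and the norm $|\cdot|$ differ by a factor at most $C^{n+1}$. Thus for every large admissible $w$ there is a polynomial $f$ with
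$$
\deg f=n\asymp\log r,\qquad|f|\le C^{n+1}n!,\qquad\|\mathcal G(w)f\|_\infty\ge e^{\gamma n^2}.\tag{17}
$$

## 5. The generalized spectral decomposition for the Markov tent maps

**Convergence for types I and III.** Let $r=r_\nu$ and $E_r=1-\sum_{|z|>1/r}\Pi_z$. For $t\ge0$,
$$
U^tE_r=\frac1{2\pi i}\oint_{|w|=r}w^{-t-1}\mathcal G(w)\,dw .
$$
Apply this to $e_jx^n$, $1\le j\le N$. The matrices $U_0,\dots,U_n$ are invertible, and their eigenvalues have modulus at least $C^{-n-1}$. So $E_r(e_jx^n)=0$ unless $r\le C^{n+1}$.

When $r\le C^{n+1}$, any fixed power of $r$ can be absorbed in $C^{n+1}$. Hence (7), (8), (12) and (16) give
$$
\|U^tE_r(e_jx^n)\|_\infty\le r^{-t-1}\times\begin{cases}C^{n+1}&\text{(type I)},\\ e^{C(n+1)^2}&\text{(type III)}.\end{cases}\tag{18}
$$
Now sum over $j$ and $n$, using $U(e_0x^n)=e_1Mx^n$. Let $\Phi=\Phi_R$ with large $R$ for type I, and $\Phi=\Psi_\kappa$ with large $\kappa$ for type III. Then
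$$
\Big\|U^t\rho-\sum_{|z|>1/r_\nu}U^t\Pi_z\rho\Big\|_\infty\le Cr_\nu^{-t}\|\rho\|_\Phi,\qquad t\ge1,\tag{19}
$$
with $C$ independent of $t$ and $\nu$. The annuli between consecutive circles contain boundedly many resonances, so (3) holds with brackets. If $\rho\in\Phi$ is supported in $[0,h]$, then (18) also gives (3) at $t=0$. This is the completeness relation.

**A necessary condition.** Suppose that the map is of any type, and that (3) holds with brackets for some $t$ and some $\rho\in\Phi_R$. We show that
$$
\|\mathcal G(w)\rho\|_\infty=O(|w|^{K'})\quad\text{for some }K',\text{ uniformly over admissible }w.\tag{20}
$$

Write $U^t\rho=\sum\rho_\nu$, where $\rho_\nu$ are the group sums. They are uniformly bounded. There are monic polynomials $q_\nu$ of a fixed degree $K$, with roots in the $\nu$-th group, such that $q_\nu(U)\rho_\nu=0$. Since $U^K\rho_\nu=(U^K-q_\nu(U))\rho_\nu$, the norm $\|U^K\rho_\nu\|_\infty$ is at most a constant times the largest $|z|$ in the group. These norms are summable.

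On the kernel of $q_\nu(U)$, with $\zeta=1/w$,
$$
\mathcal G(w)=\frac\zeta{q_\nu(\zeta)}\cdot\frac{q_\nu(\zeta)-q_\nu(U)}{\zeta-U}.
$$
The last factor is a polynomial in $\zeta$ and $U$ with bounded coefficients. For admissible $w$ we have $|q_\nu(\zeta)|\ge(\varepsilon/|w|)^K$. So $\sum_\nu\mathcal G(w)U^K\rho_\nu$ is meromorphic, and is $O(|w|^K)$ at admissible points. It equals $\mathcal G(w)U^{t+K}\rho$ for $|w|<1/2$, and hence everywhere. Finally, $\mathcal G(w)\rho$ differs from $w^{t+K}\mathcal G(w)U^{t+K}\rho$ by a polynomial in $w$. This proves (20).

**Failure for type III.** Let $\Psi_\kappa^0$ be the closed subspace of entire functions in $\Psi_\kappa$. Take $\kappa$ smaller than the constant $\gamma$ in (17). For each integer $K'$, the operators
$$
r_\nu^{-K'}\mathcal G(r_\nu):\Psi^0_\kappa\to L_\infty
$$
then have unbounded norms. By the Banach–Steinhaus theorem, (20) fails on a residual subset of $\Psi_\kappa^0$.

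**The exact exponential type for type II.** Let $a=b=1/s$ and $\ell=|c_m-c_N|$, so that $|c_m-c|=|c_N-c|=\ell/2$. Put $\chi_j=1$ if $c_j>c$, and $\chi_j=0$ otherwise. Define
$$
u_j(\eta)=e_j\cosh\eta(x-c_j),\qquad v_j(\eta)=e_j\sinh\eta(x-c_j).
$$
Formula (5) becomes
$$
\begin{aligned}
sUu_j(s\eta)&=(-1)^{\chi_j}u_{j+1}(\eta)+2\chi_j\cosh\big(s\eta(c-c_j)\big)\,u_1(\eta),\\
sUv_j(s\eta)&=v_{j+1}(\eta)+2\chi_j\sinh\big(s\eta(c-c_j)\big)\,u_1(\eta).
\end{aligned}\tag{21}
$$

Let $y$ be either the short row $(u_1,\dots,u_N)$ or the long row $(u_1,\dots,u_N,v_{m+1},\dots,v_N)$. For $s=2$ take $y=u_1$. The jumps show that the entries of $y(\eta)$ are linearly independent for $\eta\ne0$. By (21), there is an entire matrix function $B$ with
$$
sUy(s\eta)=y(\eta)B(\eta),\qquad\det B(\eta)=\pm2\cosh(s\ell\eta/2).\tag{22}
$$
To calculate the determinant for the short row, add column $m$ to column $N$. Only the top entry $2\cosh(s\ell\eta/2)$ remains, and its complementary minor is $\pm1$. For the long row, $B$ is block triangular and the additional diagonal block is a cyclic permutation. For $s=2$ we have $B=2\cosh\eta$.

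There are a constant invertible matrix $\Gamma$ and a matrix function $G$, holomorphic near $0$ and invertible for small $\eta\ne0$, such that
$$
B(\eta)G(s\eta)=G(\eta)\Gamma .\tag{23}
$$
Moreover, no two distinct eigenvalues of $\Gamma$ have their ratio in $s^{\mathbf Z}$.

We recall the standard proof [13]. Split off a root subspace of $B(0)$ by a constant change of basis, and put $D=\operatorname{diag}(\eta I,I)$. The matrix $D(\eta)^{-1}B(\eta)D(s\eta)$ is again holomorphic, and the chosen eigenvalue at $0$ is multiplied by $s$. Finitely many such steps make equal all the eigenvalues whose ratios lie in $s^{\mathbf Z}$. For the transformed system put $\Gamma=B(0)$ and $G_0=I$, and solve
$$
s^n\Gamma G_n-G_n\Gamma=-\sum_{k<n}s^kB_{n-k}G_k
$$
for the Taylor coefficients. The operator on the left has an inverse of norm $O(s^{-n})$, so $G_n$ grows at most geometrically.

By (22) and (23), $G$ continues holomorphically to $|\eta|<\pi/\ell$ and is invertible there for $\eta\neq0$. Its determinant has a pole at $i\pi/\ell$. The inverse $F=G^{-1}$ satisfies $F(s\eta)=\Gamma^{-1}F(\eta)B(\eta)$, so it continues holomorphically to all $\eta\ne0$.

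The $\Phi_R$-valued row $Y=yG=\sum Y_n\eta^n$ is holomorphic for $|\eta|<\pi/\ell$. It is unbounded in $L_\infty$ near $i\pi/\ell$, by the linear independence of the entries of $y$. Also $sUY(s\eta)=Y(\eta)\Gamma$. Therefore
$$
UY_n=s^{-n-1}Y_n\Gamma,\qquad\limsup_n\|Y_n\|^{1/n}=\ell/\pi,\tag{24}
$$
both in $\Phi_R$ and in $L_\infty$.

Let $\pi_\mu$ be the spectral projections of $\Gamma$. From $y=YF$ we obtain, for small $\xi\ne0$,
$$
U^ty(\xi)=\sum_{n,\mu}s^{-(n+1)t}\xi^n\,Y_n\Gamma^t\pi_\mu F(\xi).\tag{25}
$$
The term $(n,\mu)$ lies in the root subspace of $z=\mu s^{-n-1}$, and different pairs give different $z$. So this term equals $U^t\Pi_zy(\xi)$, for all $\xi\ne0$ by analyticity.

By (24), the identity (25) holds with absolute convergence, locally uniformly in $0<|\xi|<\pi s^t/\ell$. If $|\xi|>\pi s^t/\ell$ and $\xi$ avoids the discrete zero set of $\det F$, its terms are unbounded.

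An entire function of exponential type less than $\tau$ is an integral of $e^{\xi x}$ against its Borel transform over a circle of radius less than $\tau$ (Pólya's representation [14, Ch. 5]). The function $Ue^{\xi x}$ is a multiple of $u_1(\xi/s)$. By (21), $U^m(e_je^{\xi x})$ is a combination of the entries of the long row $y(\xi/s^m)$. In both cases the coefficients are entire in $\xi$. Integrating (25), we obtain (3) for exponential type less than $\pi s^t/\ell$. This holds for $t\ge1$ if $\rho$ is entire, and for $t\ge m$ if $\rho$ is piecewise entire.

It remains to treat arbitrary entire functions. Since $P_{k+2}(w)=P_k(w/s^2)$, the set $Z$ is a finite union of geometric progressions with a common ratio. Each large pole $1/z$ is therefore isolated by an admissible circle of radius comparable with $1/|z|$. So (20) implies $\|\Pi_z\rho\|_\infty=O(|z|^{-K'})$.

For any given $K'$, (24) and (25) show that this bound fails for some $u_j(\xi)$ with large $\xi$. By (21), $u_j(\xi)$ is a finite combination of images of exponentials under powers of $U$. So the bound fails for some exponential. By the Banach–Steinhaus theorem, (20) fails on a residual subset of the Fréchet space of entire functions.

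We have now proved the main result.

**Theorem 1.** *Let the turning point of the map (2) have a finite orbit.*

**(I)** *For type I there is $R$ such that (19) holds on $\Phi_R$. For every $\rho$ analytic on $[0,1]$, the decomposition (3) holds with brackets at every time $t\ge1$ satisfying the inequality in (4).*

**(II)** *For type II, (3) holds with absolute and uniform convergence for all $\rho$ of exponential type less than*
$$
\tau_t=\frac{\pi s^t}{|c_m-c_{m+p}|}.
$$
*Here $t\ge1$ for entire $\rho$, and $t\ge m$ for piecewise entire $\rho$. For every $\tau>\tau_t$, the terms of (3) are unbounded for some piecewise entire $\rho$ of type less than $\tau$. For a residual set of entire functions, (3) fails at every time, even with brackets.*

**(III)** *For type III there are $0<\kappa_1\le\kappa_2$ with the following properties. If $\kappa>\kappa_2$, then (19) holds on $\Psi_\kappa$. If $\kappa<\kappa_1$, then for a residual set of $\rho\in\Psi_\kappa^0$, (3) fails at every time, even with brackets.*

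*In particular, every analytic density is eventually equal to its resonance series, summed with brackets, if and only if the Newton polygon has no double vertex.*

The functions for which (3) fails at every time can be taken to be probability densities. If (20) fails for $\rho$, it fails for the real or the imaginary part of $\rho$. Adding a constant does not restore it, since $\mathcal G(w)\mathbf 1$ is rational.

**Examples of the three types.** If $c$ is periodic, the second list in (10) is empty, so the map is of type I.

Let $a\ne b$. We saw in Section 3 that the two lists give different points at the abscissa $N-1$. So all such maps with $m=1$, including the full maps, are of type I. The same holds if $p=1$. In that case a coincidence at the abscissa $j+1\le m-1$ is the midpoint of the segment from $(j,\log|\sigma_j|)$ to $(j+2,\log|\sigma\sigma_{j+1}|)$, so it is not a vertex.

The map of [1] and the band-splitting maps of [5] are of type II. For $s=2$ we recover $\tau_1=2\pi$.

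To construct maps of type III, fix $a\in(1/2,1)$ and write $\mathsf L,\mathsf R$ for the two sides of $c$. At $b=1-a$ there is a point $x_*$ with itinerary $\mathsf{RRL}(\mathsf{LLRLR})^\infty$. Its orbit is finite and avoids $0$, $c$ and $1$. So it continues to a point $x_*(b)<h$ with the same itinerary, for $b$ in some interval $[1-a,b_0]$ with $b_0<a$.

The point $c_2=(1-h)/b$ is zero at $b=1-a$ and positive at $b_0$. For every large $k$, the intermediate value theorem gives $b$ with $c_2=a^kx_*(b)$. The itinerary of $c_1$ is then
$$
\mathsf R\,\mathsf L^k\,\mathsf{RRL}\,(\mathsf{LLRLR})^\infty,\qquad m=k+4,\quad p=5 .
$$

Consider the number of factors $a$ minus the number of factors $-b$ in $\lambda_\alpha$. Since $a>b$, this is a linear function of $(j_\alpha,\log|\lambda_\alpha|)$ which increases with the ordinate. On the first list in (10), its values are
$$
\underbrace{0,\,-1,\,0,\,\dots,\,k-1}_{j=0,\dots,k+1},\ k-2,\ k-3,\ k-2,\ k-1,\ k,\ k-1,\ k .
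$$
On the second list it takes the first $m$ of these values increased by $1$, at abscissae increased by $5$. Its maximum $k$ is attained only at the abscissa $k+6$, by both lists, and at $k+8$. The left end of this edge is a double vertex, so the map is of type III.

Since $b_0$ can be arbitrarily close to $1-a$, maps of type III accumulate at every full tent map with $a>1/2$.

## 6. The exact width of analyticity for the full skew tent map

Theorem 1 does not give the best values of $R$, $\kappa_1$ and $\kappa_2$. For the simplest deformation of the map of [1], an exact threshold can be found.

Let $a+b=1$, $a>b$ and $q=b/a$. The resonances are
$$
z_n=a^{n+1}\omega_n,\qquad\omega_n=1+q(-q)^n\in[1-q,2].
$$
For large $n$ we have $|z_k-z_n|\ge\gamma a^k$ for all $k<n$. In particular $z_n$ is simple for large $n$, and we consider only such $n$.

**The right eigenvectors.** The coefficients of the monic eigenpolynomial $\varphi_n=\sum\varphi_{nk}x^k$ satisfy
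$$
(z_n-z_k)\varphi_{nk}=b(-b)^k\sum_{l>k}\binom lk\varphi_{nl}.
$$
Iterating this and using (15) with $\vartheta=q$ and $d(i)=i$, we get $|\varphi_{nk}|\le\binom nkC_1^{n-k}$. Thus $|\varphi_n(x)|\le(|x|+C_1)^n$.

To sharpen this bound, put $\Omega(x)=\max(|x|,|1-qx|)$. Then $\Omega\ge a$ on $\mathbf C$ and $\Omega\le1$ on $[0,1]$. The identities
$$
1-q(1-qx)=(1-q)(1-qx)+qx,\qquad a-qx=a(1-qx)-(1-a)qx
$$
give $\Omega(1-qx)\le\Omega(x)$ and $\Omega(x/a)\le\Omega(x)/a$. The eigenvalue equation at the point $x/a$ reads
$$
\varphi_n(x)+q\varphi_n(1-qx)=\omega_na^n\varphi_n(x/a).
$$
Hence $\mathfrak m(R)=\max_{\Omega\le R}|\varphi_n|$ satisfies $(1-q)\mathfrak m(R)\le2a^n\mathfrak m(R/a)$. After $j$ steps,
$$
\mathfrak m(R)\le\Big(\frac2{1-q}\Big)^j(R+C_1a^j)^n .
$$
Since $j$ is arbitrary,
$$
|\varphi_n(x)|\le e^{o(n)}\Omega(x)^n\quad\text{uniformly in }x\in\mathbf C.\tag{26}
$$

By (26), $\zeta^n\varphi_n(1/\zeta)$ is bounded by $e^{o(n)}$ in the disc $|\zeta-q|<1$. It equals $1$ at $\zeta=0$. By the two-constants theorem, its maximum modulus on any fixed segment $[1,1+\delta']$, $0<\delta'<q$, is at least $e^{-o(n)}$. Letting $\delta'\to0$ and using (26), we find
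$$
\|\varphi_n\|_\infty^{1/n}\to1.\tag{27}
$$

**The left eigenvectors.** These are self-similar functionals of the kind constructed by Tasaki, Antoniou and Suchanecki [15]. We have $(U\rho)^{(n)}=z_nT_n\rho^{(n)}$, where
$$
(T_ng)(x)=\omega_n^{-1}\big[g(ax)+q(-q)^ng(1-bx)\big].
$$
For large $n$,
$$
\|(T_ng)'\|_\infty\le\tfrac{1+a}2\|g'\|_\infty,\qquad|(T_ng)(0)-g(0)|\le Cq^n\|g'\|_\infty .
$$
So $T_n^j\rho^{(n)}/n!$ tends to a constant as $j\to\infty$. We denote it by $\langle\tilde\varphi_n|\rho\rangle$. It satisfies
$$
n!\,\langle\tilde\varphi_n|\rho\rangle=\rho^{(n)}(0)+O\big(q^n\|\rho^{(n+1)}\|_\infty\big).\tag{28}
$$
This functional is a left eigenvector for $z_n$, and $\langle\tilde\varphi_n|\varphi_n\rangle=1$. Hence $\Pi_{z_n}=|\varphi_n\rangle\langle\tilde\varphi_n|$.

**Convergence.** Let $\rho$ be holomorphic in the $\delta$-neighbourhood of $[0,1]$. Cauchy's estimates and (28) give $\limsup|\langle\tilde\varphi_n|\rho\rangle|^{1/n}\le1/\delta$. If $\delta>a^t$, then by (26) the series (3) converges absolutely and uniformly in a complex neighbourhood of $[0,1]$.

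Let $g$ be the difference between its sum and $U^t\rho$. By Theorem 1(I), $U^jg=0$ for large $j$. But $U$ is injective on analytic functions, since $(Ug)^{(k)}(1)=z_kg^{(k)}(a)$ and no $z_k$ vanishes. So $g=0$.

For $\rho=1/(x+\delta)$, (28) gives $|\langle\tilde\varphi_n|\rho\rangle|\sim\delta^{-n-1}$. By (27), the $n$-th term of (3) has norm $(a^t/\delta+o(1))^n$. We arrive at the following result.

**Theorem 2.** *Let $a+b=1$, $a>1/2$ and $t\ge0$. If $\delta>a^t$, then (3) holds with absolute and uniform convergence for every $\rho$ holomorphic in the $\delta$-neighbourhood of $[0,1]$. If $\delta<a^t$, the series diverges for $\rho=1/(x+\delta)$.*

As $a\downarrow1/2$, the width needed to decompose $U$ tends to $1/2$. At $a=1/2$ itself, the decomposition already fails for some entire functions of exponential type just above $2\pi$. The restriction to bounded exponential type in (1) is therefore caused by the exact symmetry of that map.
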